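\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lth}{\mathsf{t}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\title{\bf Determinants of the series $\cF_{N,M}$ and a characterization of hypergeometric solutions of the related monodromy preserving deformation}
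\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
We solve the monodromy preserving deformation related to the series $\cF_{N,M}$ by determinants of arbitrary size with $NM$ free constants. In the converse direction, we prove that the degree of an algebraic family of solutions grows at most linearly under shifts of the parameters if and only if the composition factors of its Lax equation do not vary.

\section{Introduction}

Park \cite{P1} introduced a $q$-analogue of Tsuda's hypergeometric function \cite{Ts},
\begin{equation}
\cF_{N,M}\Big({\{a_j\},\{b_i\}\atop\{c_j\}};\{y_i\}\Big)=\sum_{k_i\geq0}\prod_{j=1}^N\frac{(a_j)_{|k|}}{(c_j)_{|k|}}\prod_{i=1}^M\frac{(b_i)_{k_i}}{(q)_{k_i}}y_i^{k_i},
\end{equation}
where $0<|q|<1$ and $(a)_k=\prod_{0\le i<k}(1-q^ia)$. She showed that it gives a particular solution of a monodromy preserving deformation of an equation $\Psi(qz)=\Psi(z)A(z)$, first for $N=1$ and then for all $N$ \cite{P2}. The matrix $A$ has size $r=N+1$. Its parameters are the eigenvalues $\theta_j$ of $A(0)$, the eigenvalues $d_j$ of $A(\infty)$, and the poles $c_{2i-1}$ and zeros $c_{2i}$ of $\det A$, where $1\le i\le m=M+1$. Her solution lies on the member $n=0$ of the family of hypersurfaces
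\begin{equation}\label{Hn}
q^n\theta_r\prod_{i=1}^Mc_{2i-1}=d_r\prod_{i=1}^Mc_{2i}.
\end{equation}

Our aim is to extend this solution and to decide where solutions of its kind can exist. Hypergeometric solutions of discrete Painlev\'e equations are given, after a shift $\mu$ of the parameters, by determinants of size $O(|\mu|)$ whose entries are linear in the constants of integration. We therefore say that an algebraic family of Lax matrices is \emph{of hypergeometric type} if its degree after a shift $\mu$ is $O(|\mu|)$ (Definition \ref{def:type}). We assume throughout that the $\theta_j,d_j$ are distinct modulo $q^\Z$, and likewise the $c_i$. For all $N$ and $M$ we prove the following.
\begin{itemize}
\item[(A)] For every $n\ge1$ and very general parameters on (\ref{Hn}), there is an $NM$-dimensional family of solutions given by explicit determinants of sizes $n$ and $n\pm1$. For one of them the entries are contiguous series $\cF_{N,M}$ (Theorem \ref{thm:det}, Proposition \ref{prop:inj}). The construction yields every reducible Lax equation with these parameters (Proposition \ref{prop:all}).
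\item[(B)] A family is of hypergeometric type if and only if its members have only finitely many composition factors in all (Theorem \ref{thm:main}). Hence a nonconstant family of this type consists of reducible equations, and there is none outside an explicit countable set of hypersurfaces (Corollary \ref{cor:main}).
\end{itemize}

For (A), we read Park's double sum as a pairing of two $q$-difference modules, which defines an extension. For (B), we show that each zero of a residue of Birkhoff's connection matrix attracts about $n$ zeros of the $n$-th $\tau$-function. Linear growth then forces the connection matrix to depend algebraically on the family, and a growth estimate shows that an irreducible family with this property is constant.

\begin{rem}
Determinantal solutions are known for $2\times2$ Lax equations \cite{Sa98,OWF,Ra,NY} and for Tsuda's differential system \cite{MT}, of which (A) is a $q$-counterpart. Generic solutions of higher rank were expressed by series of $q$-Nekrasov functions in \cite{Na}. Linear degree growth is a familiar sign of linearizability \cite{RGLO}. In dimension two, degrees can be computed in the Picard lattice of Sakai's surfaces \cite{Sa01,Ta}. For the relation between Riccati solutions, compact curves and reducible monodromy in the differential case, see \cite{ST,IIS}. We know of no earlier result like (B) in higher dimensions.
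\end{rem}

Section 2 treats the pairing, and Section 3 the Lax equations. We prove (A) in Section 4 and (B) in Section 5. The appendix recalls Park's solutions.

\section{The series $\cF_{N,M}$ as a bilinear form}
In this section, we place $\cF_{N,M}$ in a space of bilinear forms of dimension $NM+1$ and define their determinants. We write $\sigma f(z)=f(qz)$, and call a set $cq^\Z\subset\C^*$ a \emph{spiral}. We assume that
\begin{equation}\label{gen}
\begin{array}{l}
a_ix_i,\ x_i\ (1\le i\le M),\ b_1\cdots b_N,\ 1\ \text{ lie on distinct spirals},\\
b_jy_j,\ y_j\ (1\le j\le N),\ a_1\cdots a_M,\ 1\ \text{ lie on distinct spirals}.
\end{array}
\end{equation}
Put
\[
H(z)=\prod_{i=1}^M\frac{(a_ix_iz)_\infty}{(x_iz)_\infty},\qquad
\vartheta(z)=H(z)\prod_{i=1}^M\frac{(q/a_ix_iz)_\infty}{(q/x_iz)_\infty}.
\]
Let $\cV$ be the space of $F\in\C(z)H$ whose poles in $\C^*$ are simple and lie on the spirals of the $1/x_i$. Define $H'(w)$, $\vartheta'(w)$ and $\cV'$ in the same way from $b_j,y_j$.

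We introduce labels $\lc_1,\dots,\lc_{2m}$, $\ld_1,\dots,\ld_r$, $\lth_1,\dots,\lth_r$. To a label $e$ and $k\in\Z$ we attach a functional $\ell_{e,k}$ and a number $\chi_e(k)$ as follows, where $i\le M$, $j\le N$, $F\in\cV$ and $G\in\cV'$.
\[
\begin{array}{l|l|l}
e&\ell_{e,k}&\chi_e(k)\\\hline
\lc_{2i-1}&F(\chi_e(k))&q^{1-k}/a_ix_i\\
\lc_{2i}&\Res_{z=\chi_e(k)}F\,dz/z&q^k/x_i\\
\ld_r&\text{coefficient of $z^{k-1}$ in $F/\vartheta$ at $\infty$}&q^{k-1}/a_1\cdots a_M\\
\lth_r&\text{coefficient of $z^{-k}$ in $F$ at $0$}&q^{-k}\\\hline
\ld_j&G(\chi_e(k))&q^k/b_jy_j\\
\lth_j&\Res_{w=\chi_e(k)}G\,dw/w&q^{1-k}/y_j\\
\lc_{2m-1}&\text{coefficient of $w^{-k}$ in $G/\vartheta'$ at $\infty$}&q^{-k}/b_1\cdots b_N\\
\lc_{2m}&\text{coefficient of $w^{k-1}$ in $G$ at $0$}&q^{k-1}
\end{array}
\]
Let $E$ and $E'$ be the sets of labels in the upper and lower halves of the table. For an integral combination $\nu=\sum\nu(e)e$, put $n(\nu)=\sum_E\nu(e)$, $n'(\nu)=-\sum_{E'}\nu(e)$ and
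\begin{align*}
U_\nu&=\{F\in\cV:\ell_{e,k}F=0\text{ for }e\in E,\ k>\nu(e)\},\\
U'_\nu&=\{G\in\cV':\ell_{e,k}G=0\text{ for }e\in E',\ k\le\nu(e)\}.
\end{align*}
These spaces exhaust $\cV$ and $\cV'$. They have the bases $z^kF_\nu$ $(0\le k<n(\nu))$ and $w^lG_\nu$ $(0\le l<n'(\nu))$, where
\[
F_\nu=z^{-\nu(\lth_r)}\prod_{i=1}^M\frac{(q^{\nu(\lc_{2i-1})}a_ix_iz)_\infty}{(q^{-\nu(\lc_{2i})}x_iz)_\infty},\qquad
G_\nu=w^{\nu(\lc_{2m})}\prod_{j=1}^N\frac{(q^{-\nu(\ld_j)}b_jy_jw)_\infty}{(q^{\nu(\lth_j)}y_jw)_\infty}.
\]

\begin{defi}
A \emph{form} is a bilinear map $\cS:\cV\times\cV'\to\C$ such that
\begin{equation}\label{form}
\cS(zF,G)=\cS(F,\sigma G),\qquad\cS(\sigma F,G)=\cS(F,wG).
\end{equation}
If $n(\nu)=n'(\nu)=n\ge0$, we say that $\nu$ has \emph{size} $n$ and put
\begin{equation}
\tau_\nu=\det\big(\cS(z^kF_\nu,w^lG_\nu)\big)_{0\le k,l<n}.
\end{equation}
The form is \emph{admissible} if no $\tau_\nu$ vanishes.
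\end{defi}

\begin{prop}\label{prop:dim}
The forms make up a vector space of dimension $NM+1$.
\end{prop}
\begin{proof}
The $\C[w^{\pm1}]$-module $\cV'$ is presented by the generators $\sigma^kH'$ and the shifts of the relation $\prod_j(1-b_jy_jw)\,\sigma H'=\prod_j(1-y_jw)\,H'$. This can be checked locally on $\C^*$. Off the spirals of the $1/b_jy_j$, the relations express each generator through the preceding one, and $\sigma^kH'$ generates $\cV'$ for $k\ll0$. On these spirals the same holds in the opposite direction.

Hence $\cS\mapsto\cS(\cdot,H')$ identifies forms with functionals on $\cV/\mathcal L\cV$, where
\[
\mathcal L=z\prod_{j=1}^N(1-b_jy_j\sigma)-\prod_{j=1}^N(1-y_j\sigma).
\]
This operator maps $U_\nu$ to $U_{\nu+\nu^*}$, with $\nu^*=\ld_r+N\sum_{i\le M}\lc_{2i-1}$. For $n(\nu)\ge1$ and $e=\lth_r,\ld_r,\lc_{2i},\lc_{2i-1}$, the induced map of lines $U_\nu/U_{\nu-e}\to U_{\nu+\nu^*}/U_{\nu+\nu^*-e}$ is a nonzero multiple of
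\[
\prod_j(1-y_j\chi),\quad\prod_j(1-b_jy_j\chi),\quad\chi-1,\quad b_1\cdots b_N\chi-1
\]
respectively, with $\chi\in\chi_e(0)q^\Z$. These are nonzero by (\ref{gen}). As $U_0=0$, we get $\cV=\mathcal L\cV\oplus U_{\nu^*}$, and $\dim U_{\nu^*}=NM+1$.
\end{proof}

\begin{prop}\label{prop:S0}
Let $F_k,G_l$ be the Laurent coefficients at $0$. The sum $\cS_0(F,G)=\sum_{k,l}F_kG_lq^{kl}$, continued analytically in $x,y$, is a form, and
\begin{equation}\label{S0}
\cS_0(z^kH,w^lH')=q^{kl}\prod_{j=1}^N\frac{(q^kb_jy_j)_\infty}{(q^ky_j)_\infty}\,
\cF_{N,M}\Big({\{q^ky_j\},\{a_i\}\atop\{q^kb_jy_j\}};\{q^lx_i\}\Big).
\end{equation}
For $(a,b,x,y)$ outside countably many analytic hypersurfaces, $\cS_0$ is admissible, and hence so is every form outside countably many hypersurfaces.
\end{prop}
\begin{proof}
For $F=F_\nu$, $G=G_\nu$ and small $x,y$, the sum converges and (\ref{form}) is clear. Summing over $l$ first and using the $q$-binomial theorem gives (\ref{S0}), as in \cite[Proposition 2.1]{P1}. The terms with a fixed $k$ add up to $F_kG(q^k)$, and those with a fixed $l$ to $G_lF(q^l)$. The part $k,l\ge k_0$ converges for $|x_i|,|y_j|<{\rm const}\cdot|q|^{-k_0/2}$. So the sum continues to all $x_i,y_j\notin q^\Z$. At $x=y=0$, $\tau_\nu$ is a Vandermonde determinant $\det(q^{(k+k')(l+l')})_{k,l}\ne0$.
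\end{proof}

Up to powers of $z$ and $w$, $F_\nu$ and $G_\nu$ are $H$ and $H'$ with shifted parameters. So (\ref{S0}) gives all entries of $\tau_\nu$ for $\cS_0$. Park's duality between $\cF_{N,M}$ and $\cF_{M,N}$ corresponds to transposing these determinants.

\section{The Lax equations}
In this section, we recall the nonlinear system and collect some facts on its linear equations.

\begin{defi}[\cite{P1,P2}]\label{def:P}
Let $D=\diag(d_1,\dots,d_r)$ and
\[
X_i(z)=\diag(u_{1,i},\dots,u_{r,i})+\sum_{j<r}E_{j,j+1}+zE_{r,1},\qquad\prod_ju_{j,i}=(-1)^rc_i,
\]
where the $E_{j,k}$ are matrix units. Put
\begin{equation}\label{Lax}
A=DX_1^{-1}X_2\cdots X_{2m-1}^{-1}X_{2m},\qquad B=X_{2m}(z/q)^{-1}X_{2m-1}(z/q).
\end{equation}
The system $\mathcal P_{r,(m,m)}$ for the $u_{j,i}$ is $A(z)B(qz)=B(z)\overline{A(z)}$, where the time evolution $\overline{*}$ multiplies $c_{2m-1}$ and $c_{2m}$ by $q$.
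\end{defi}

\begin{defi}
Let $\theta_j,d_j$ $(1\le j\le r)$ lie on $2r$ distinct spirals, and $c_1,\dots,c_{2m}$ on $2m$ distinct spirals. The class $\cA$ consists of the rational $r\times r$ matrices $A(z)$ with the following properties.
\begin{itemize}
\item $A$ is holomorphic and invertible on $\mathbb P^1\setminus\{c_i\}$.
\item $A$ at $c_{2i}$, and $A^{-1}$ at $c_{2i-1}$, are holomorphic with a simple zero of the determinant.
\item $A(0)$ and $A(\infty)$ have the eigenvalues $\theta_j$ and $d_j$.
\end{itemize}
A \emph{contiguous transform} of $A$ with shift $\mu$ is a matrix $\widetilde A=R(z)A(z)R(qz)^{-1}$, with $R$ rational, in the class whose parameters are those of $A$ multiplied by powers of $q$. Here $\mu$ is the vector of exponents, and $|\mu|$ denotes its norm.
\end{defi}

The matrix (\ref{Lax}) is of this type, with $A(0)$ upper and $A(\infty)$ lower triangular, and the time evolution is a contiguous transformation. In this section and in Section 5 we allow any $r\ge1$ and $m\ge0$. Reducibility and composition factors refer to the space of row vectors $\C(z)^r$ with the operator $\Phi\rho=(\rho A)(z/q)$.

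We use the classical local solutions \cite{Bi,Sau}. With $\Theta=\diag(\theta_j)$, there are matrices $\Psi_0$ and $\Psi_\infty$, holomorphic and invertible at $0$ and $\infty$ respectively, such that
\begin{equation}\label{local}
\Theta\Psi_0(qz)=\Psi_0(z)A(z),\qquad D\Psi_\infty(qz)=\Psi_\infty(z)A(z).
\end{equation}
They are determined by the eigenvector matrices $\Psi_0(0)$ and $\Psi_\infty(\infty)$, and depend holomorphically on these and on $A$. By (\ref{local}), $\Psi_0^{\pm1}$ have at most simple poles at $c_iq^{-k}$ $(k\ge0)$, and $\Psi_\infty^{\pm1}$ at $c_iq^k$ $(k\ge1)$. The connection matrix $P=\Psi_0\Psi_\infty^{-1}$ satisfies $P(qz)=\Theta^{-1}P(z)D$, and its poles are simple and lie on the spirals of the $c_{2i}$. For $c=c_{2i}$, write $\Res_cA^{-1}=ff'$ with a column $f$ and a row $f'$. Then
\begin{equation}\label{res}
\Res_cP=\Theta\epsilon\epsilon',\qquad\epsilon=\Psi_0(qc)f,\qquad\epsilon'=f'\Psi_\infty(c)^{-1}.
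\end{equation}
Since $d_k/\theta_j\notin q^\Z$, each entry of $P$ is determined linearly by its residues.

\begin{prop}\label{prop:uniq}
For a contiguous transform we have
\begin{equation}\label{gauge}
\widetilde\Psi_0R=Z_0\Psi_0,\qquad\widetilde\Psi_\infty R=Z_\infty\Psi_\infty,
\end{equation}
where $Z_0,Z_\infty$ are diagonal, with monomial entries whose exponents are components of $\pm\mu$. If $\mu=0$, then $R$ is constant. Thus $\mu$ determines $R$ up to a constant left factor.
\end{prop}
\begin{proof}
The Laurent series $Z_0=\widetilde\Psi_0R\Psi_0^{-1}$ satisfies $\widetilde\Theta Z_0(qz)=Z_0(z)\Theta$, which gives its form. The same holds at $\infty$. If $\mu=0$, the two expressions (\ref{gauge}) for $R$ have no common singular point.
\end{proof}

Over $\C((z))$, the rows $\Psi_{0,j}$ of $\Psi_0$ span pairwise non-isomorphic $\Phi$-stable lines. So a $\Phi$-stable subspace is spanned at $0$ by rows $\Psi_{0,j}$ $(j\in J)$, and likewise at $\infty$ by rows $\Psi_{\infty,j}$ $(j\in J')$; compare \cite[\S3.3]{ORS}.

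\begin{prop}\label{prop:res}
If $A\in\cA$ is reducible, then
\begin{equation}\label{reson}
q^n\prod_{j\in J}\theta_j\prod_{i\in I}c_{2i-1}=\prod_{j\in J'}d_j\prod_{i\in I'}c_{2i}
\end{equation}
for some $n\ge0$, $0<|J|=|J'|<r$ and $|I|=|I'|$. Reducibility is a Zariski closed condition on $\cA$.
\end{prop}
\begin{proof}
Let $\eta(z)$ be the Pl\"ucker vector of a stable subspace of dimension $k$, taken polynomial and without zeros, and let $n$ be its degree. Then $\eta(z)\wedge^kA(z)=\varphi(z)\eta(qz)$ with $\varphi$ rational. The matrices $(\wedge^kA)^{\pm1}$ have at most simple poles. So $\varphi$ has only simple poles, at some $c_{2i-1}$, and simple zeros, at some $c_{2i}$. Moreover $\varphi(0)=\prod_J\theta_j$ and $q^n\varphi(\infty)=\prod_{J'}d_j$, which gives (\ref{reson}). In particular the parameters bound $n$, so $\eta$ is a point of a projective variety subject to closed conditions.
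\end{proof}

Let $\cE$ be a vector bundle on $\mathbb P^1$ over a field, with a formal basis $v_k$ at $\infty$. Let $\cE[\mu]$ be the bundle obtained by replacing $v_k$ by $z^{\mu_k}v_k$. The following is a version of Sauvage's lemma (see \cite{AB}).

\begin{prop}\label{prop:triv}
$\cE[\mu]$ is trivial for some $\mu$ with $-h^0(\cE(-1))\le\mu_k\le h^1(\cE(-1))$. Consequently, for any flag of $\Phi$-stable subspaces, $A$ has a contiguous transform which is block triangular for this flag, with $R^{\pm1}$ polynomial and with diagonal blocks in classes $\cA$.
\end{prop}
\begin{proof}
If $h^0>0$, some section of $\cE(-1)$ does not vanish at $\infty$. Lowering a suitable $\mu_k$ by one then decreases $h^0$ and preserves $h^1$. By Serre duality we can likewise decrease $h^1$ by raising some $\mu_k$. When both are zero, the bundle is trivial. For the second claim, apply this to each graded piece of $\cO^r$, using the rows of $\Psi_\infty$, and note that an extension of trivial bundles is trivial. The conditions defining $\cA$ pass to diagonal blocks.
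\end{proof}

\section{Determinantal solutions of $\mathcal P_{r,(m,m)}$}
In this section, we derive a Lax pair from a form $\cS$, and then determine which Lax equations arise in this way.

\subsection{A Lax pair derived from a form}
Each $G\in\cV'$ is killed by $\ell_{e,k}$ for $k\ll0$. So a formal sum $\phi=\sum_{e\in E'}\sum_k\phi_{e,k}\ell_{e,k}$, with $\phi_{e,k}=0$ for $k\gg0$, acts on $\cV'$. Let $V$ be the space of pairs $v=(F,\phi)$, with $F\in\cV$ and $\phi$ such a formal sum, for which $\cS(F,G)=\phi(G)$ for all $G$. By (\ref{form}), $V$ carries the invertible operators
\[
zv=(zF,\phi\circ\sigma),\qquad\sigma v=(\sigma F,\phi\circ w),\qquad\sigma z=qz\sigma.
\]
We define coordinates by $\lambda_{e,k}(v)=\ell_{e,k}F$ for $e\in E$ and $\lambda_{e,k}(v)=\phi_{e,k}$ for $e\in E'$. The table gives, for all $j\le r$ and $i\le m$,
\begin{equation}\label{act}
\begin{array}{lll}
\lambda_{e,k}\circ z=\lambda_{e,k\mp1},&\lambda_{e,k}\circ\sigma=\chi_e(k)\lambda_{e,k}&(e=\ld_j,\ \lth_j),\\
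\lambda_{e,k}\circ\sigma=\lambda_{e,k\mp1},&\lambda_{e,k}\circ z=\chi_e(k)\lambda_{e,k}&(e=\lc_{2i-1},\ \lc_{2i}),
\end{array}
\end{equation}
where the upper sign goes with the first label.

Let $W_\mu\subset V$ be defined by $\lambda_{e,k}=0$ for all $e$ and all $k>\mu(e)$. We call $\lambda_{e,\mu(e)}$ the \emph{top $e$-coordinate} on $W_\mu$; its kernel is $W_{\mu-e}$. If $n'(\mu)\ge0$, a dimension count shows that the $\ell_{e,k}$ with $k\le\mu(e)$ identify $\cV'/U'_\mu$ with a direct sum of copies of $\C$. Hence in this case
\begin{equation}\label{W}
W_\mu\cong\{F\in U_\mu:\cS(F,U'_\mu)=0\}.
\end{equation}
In particular $\tau_\mu\ne0$ implies $W_\mu=0$.

\begin{prop}\label{prop:top}
Let $\cS$ be admissible, $n'(\mu)=p\ge0$ and $n(\mu)=p+1$. Then $W_\mu$ is spanned by one element, whose top $e$-coordinate for $e=\ld_j,\lth_j$ is $\kappa_e(\mu)\tau_{\mu-e}\neq0$. Here
\[
\kappa_e(\mu)=\begin{cases}
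\ell_{e,\mu(e)}(z^pF_\mu)&(e=\ld_r),\\
(-1)^p&(e=\lth_r),\\
1/\ell_{e,\mu(e)}(w^pG_{\mu-e})&(e=\ld_j,\lth_j,\ j\le N).
\end{cases}
\]
\end{prop}
\begin{proof}
We have $\dim W_\mu\le1$ because $W_{\mu-e}=0$. In (\ref{W}) take the bordered determinant
\[
F=\det\big[\,\cS(z^kF_\mu,w^lG_\mu)\ \big|\ z^kF_\mu\,\big]_{0\le k\le p,\ 0\le l<p}.
\]
For $e=\ld_r,\lth_r$, expand along the last column. In the other cases $G_\mu=(1+{\rm const}\cdot w)G_{\mu-e}$, so column operations give $\cS(F,w^pG_{\mu-e})=\tau_{\mu-e}$. The left-hand side equals $\phi_{e,\mu(e)}\,\ell_{e,\mu(e)}(w^pG_{\mu-e})$.
\end{proof}

We read the indices of $\ld_j,\lth_j$ modulo $r$. Define $O_j,I_j$ for $j\in\Z$ by $O_0=I_0=0$, $O_j-O_{j-1}=\lth_j$ and $I_j-I_{j-1}=\ld_j$. Fix $\nu$ of size $n\ge1$. For $0\le l\le2m$, let $j'=j$ if $l$ is even and $j'=j+1$ if $l$ is odd, and put
\begin{equation}\label{omega}
\mu_{j,l}=\nu+\sum_{i=1}^l(-1)^{i-1}\lc_i+O_j-I_{j'-1},\qquad
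\omega_{j,l}=\frac{\kappa_{\lth_j}(\mu)\,\tau_{\mu-\lth_j}}{\kappa_{\ld_{j'}}(\mu)\,\tau_{\mu-\ld_{j'}}}\bigg|_{\mu=\mu_{j,l}}.
\end{equation}
Proposition \ref{prop:top} applies to $\mu_{j,l}$, with $p=n-1$ or $p=n$.

\begin{thm}\label{thm:det}
For every admissible form and every $\nu$ of size $n\ge1$,
\begin{equation}\label{sol}
u_{j,2i-1}=\frac{\omega_{j,2i-2}}{\omega_{j,2i-1}},\qquad u_{j,2i}=\frac{\omega_{j,2i}}{\omega_{j,2i-1}}
\end{equation}
is a solution of $\mathcal P_{r,(m,m)}$, with time evolution $\overline\nu=\nu-\lc_{2m-1}+\lc_{2m}$. The parameters $c_{2i},d_j$ are $\chi_e(\nu(e))$ for $e=\lc_{2i},\ld_j$, and $c_{2i-1},\theta_j$ are $\chi_e(\nu(e)+1)$ for $e=\lc_{2i-1},\lth_j$.
\end{thm}
\begin{proof}
We derive the linear problem of the $q$-KP hierarchy \cite{KNY} inside $V$. Let $\psi_{j,l}\in W_{\mu_{j,l}}$ have top $\ld_{j'}$-coordinate $1$. Its top $\lth_j$-coordinate is $\omega_{j,l}$. Put $\vec\psi_l=(\psi_{1,l},\dots,\psi_{r,l})$. By (\ref{act}),
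\begin{equation}\label{per}
\psi_{j-r,l}=z\psi_{j,l},\qquad\sigma\vec\psi_0=\vec\psi_{2m}D.
\end{equation}

The functional normalizing $\psi_{j,l}$ kills $\psi_{k,l}$ for all $k>j$. So the entries of $\vec\psi_l$ are independent over $\C[z]$. On the other hand, $W_{\mu+kI_r}$ contains $z^iW_\mu$ for $0\le i\le k$ and has dimension at most $rk+{\rm const}$, so $V$ has rank at most $r$. Hence each $\vec\psi_l$ is a basis of $V_\cS=\C(z)\otimes_{\C[z]}V$.

Let $l=2i-1$, and let $(l',e)$ be $(2i-2,\lc_{2i-1})$ or $(2i,\lc_{2i})$. Both $\psi_{j,l'}$ and $\psi_{j-1,l}$ lie in $W_{\mu_{j,l}+\ld_j}$ and have top $\ld_j$-coordinate $1$. Their difference is therefore a multiple of $\psi_{j,l}$. Comparing top $\lth_j$-coordinates, we get
\[
\psi_{j,l'}=\frac{\omega_{j,l'}}{\omega_{j,l}}\psi_{j,l}+\psi_{j-1,l}.
\]
With (\ref{sol}), this reads $\vec\psi_{2i-2}=\vec\psi_{2i-1}X_{2i-1}$ and $\vec\psi_{2i}=\vec\psi_{2i-1}X_{2i}$.

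Put $k=\mu_{j,l}(e)$. The row $\lambda_{e,k}(\vec\psi_l)$ is nonzero, since $W_{\mu_{j,l}-e}=0$, while $\lambda_{e,k}(\vec\psi_{l'})=0$. By (\ref{act}), the determinant of the corresponding matrix $X$ vanishes at $z=\chi_e(k)$. This gives the values of the $c_i$.

Now put $\Psi=\sigma^{-1}\vec\psi_{2m}=\vec\psi_0D^{-1}$. Then
\[
\sigma\Psi=\vec\psi_0X_1^{-1}X_2\cdots X_{2m}=\Psi A,\qquad
\overline\Psi=\sigma^{-1}\vec\psi_{2m-2}=\Psi B.
\]
Also $\sigma\overline\Psi=\overline\Psi\,\overline A$. Since $\Psi$ is a basis, $A(z)B(qz)=B(z)\overline{A(z)}$.

Finally, apply the $\C[z]$-linear map $v\mapsto\sum_k\lambda_{\lth_j,k}(v)z^{-k}$ to $\sigma\Psi=\Psi A$. The lowest coefficient gives a left eigenvector of $A(0)$ with eigenvalue $\chi_{\lth_j}(\nu(\lth_j)+1)$, whose first nonzero entry is the $j$-th. So this number is the $j$-th diagonal entry of $A(0)$.
\end{proof}

\begin{rem}
These parameters satisfy (\ref{Hn}). Up to rescaling $z$ and $A$, they cover all points of (\ref{Hn}) allowed in the definition of $\cA$. The proof works for any ordering of the pairs $(\lc_{2i-1},\lc_{2i})$, so any pair can serve as the time.
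\end{rem}

\subsection{The family of solutions}
\begin{prop}\label{prop:inj}
If $\cS,\widetilde\cS$ are admissible and $V_\cS\cong V_{\widetilde\cS}$, then $\cS$ and $\widetilde\cS$ are proportional. Thus, if admissible forms exist, (\ref{sol}) contains $NM$ constants which cannot be removed by gauge transformations.
\end{prop}
\begin{proof}
The maps $(F,\phi)\mapsto F$ and $v\mapsto\sum_k\lambda_{\ld_1,k}(v)z^k$ send $\Psi$ to formal solutions at $0$ and $\infty$ with prescribed exponents. Such solutions are unique up to constants. So an isomorphism multiplies each of the two maps by a constant.

By Proposition \ref{prop:uniq}, the isomorphism relates the two bases $\vec\psi_0$ attached to any $\nu$ by a constant matrix. This matrix is diagonal, since it respects the triangular forms of $A(0)$ and $A(\infty)$. Given $\mu$ of size $1$, take $\nu=\mu+\ld_1-\lth_1$. The first component of $\psi_{1,0}$ is then
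\[
\ell_{\ld_1,\mu(\ld_1)+1}(G_\mu)\,F_\mu/\cS(F_\mu,G_\mu).
\]
Hence $\widetilde\cS(F_\mu,G_\mu)/\cS(F_\mu,G_\mu)$ is independent of $\mu$, and the $F_\mu\otimes G_\mu$ span $\cV\otimes\cV'$.
\end{proof}

By (\ref{W}) with $n'(\mu)=0$, the projection $V\to\cV$ is onto. Its kernel does not depend on $\cS$. So $V_\cS$ is an extension of $\C(z)H$ by a fixed module $\mathcal N$, and its class is linear in $\cS$.

\begin{prop}\label{prop:all}
Take the parameters of Theorem \ref{thm:det}. Suppose that admissible forms exist and that (\ref{Hn}) is the only relation (\ref{reson}). Then every reducible $A\in\cA$ is the matrix of $\sigma$ in a basis of some $V_\cS$.
\end{prop}
\begin{proof}
By the proof of Proposition \ref{prop:res}, the last rows of $\Psi_0$ and $\Psi_\infty$ are multiples of $\eta$. So
\[
P=\begin{bmatrix}P'&P''\\0&P_{rr}\end{bmatrix},
\]
where $P_{rr}$ has poles exactly on the spirals of $c_2,c_4,\dots,c_{2M}$. The residues (\ref{res}) have rank one, so $P'$ has poles only on the spiral of $c_{2m}$. As $P'$ is invertible, the first $N$ entries of $\epsilon$ and $\epsilon'$ at $c_{2m}$ are nonzero, and we scale them to $1$. Then $P'$ is independent of $A$, and $P''$ lies in a fixed vector space $\mathcal X$ of dimension $NM+1$.

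Two systems with the same exponents and connection matrix are equivalent, the ratio of their local solutions being rational. So the module of columns with $\sigma v=Av(qz)$ is an extension of two modules independent of $A$. Taking $A$ from Theorem \ref{thm:det}, we see that these are $\C(z)H$ and $\mathcal N$.

Any extension of $\C(z)H$ by $\mathcal N$ splits uniquely at $0$ and at $\infty$, and $P''$ is the difference of the two splittings. Thus $P''$ is an injective linear function of the extension class. Since admissible forms span, we obtain a linear map from forms to $\mathcal X$. It is injective by Proposition \ref{prop:inj}, hence onto by Proposition \ref{prop:dim}.
\end{proof}

\section{Solutions of hypergeometric type}
In this section, we prove the converse statement (B). Let $\cC$ be a smooth projective curve with function field $K$. A \emph{family} is a matrix $A$ over $K(z)$ whose values $A(z;s)$ lie in a fixed class $\cA$ for all but finitely many $s\in\cC$. We extend $\ord_s$ to $K(z)$ by taking the minimum over the coefficients of a polynomial.

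\begin{defi}\label{def:type}
Let $\deg_sA\ge0$ be the least pole order at $s$ of $gAg^{-1}$ for $g\in GL_r(K)$, and put $\deg A=\sum_s\deg_sA$. The family is \emph{of hypergeometric type} if there is a constant $C$ such that $\deg\widetilde A\le C(1+|\mu|)$ whenever $\widetilde A$ is a contiguous transform over $K$ with shift $\mu$.
\end{defi}

For a matrix (\ref{Lax}), $\deg A$ is at most a constant times the sum of the degrees of the functions $u_{j,i}\in K$.

In the next two subsections, $r\ge2$ and $A(z;s)$ is irreducible for almost all $s$. We choose $\Psi_0(0)$, $\Psi_\infty(\infty)$ and the vectors $f,f'$ of (\ref{res}) over $K$. Let $\cC^\circ\subset\cC$ be a cofinite set on which $A$ is a regular and irreducible member of $\cA$, these matrices are regular and invertible, and these vectors are regular and nonzero. Then $\epsilon$ and $\epsilon'$ are holomorphic on $\cC^\circ$.

\subsection{Zeros of a $\tau$-function}
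Fix $j$ and $c=c_{2i}$, and put
\[
z_k=q^{k+1}c,\qquad f_k=\Psi_0(z_k)^{-1}\Theta^{-k}\epsilon\qquad(k\ge0).
\]
Then $f_0=f$, $A(c)f_0=0$ and $A(z_k)f_{k+1}=f_k$. Let $\cE_n$ be the bundle of row vectors on $\mathbb P^1\times\cC^\circ$ obtained from the trivial one as follows. We impose
\begin{equation}\label{interp}
\rho(z_k)f_k=0\qquad(0\le k<n),
\end{equation}
and we allow a pole of order $n$ at $0$ in the $j$-th entry of $\rho\Psi_0^{-1}$. We form $\cE_n[\mu]$ with the rows of $\Psi_\infty$ and with $\sum\mu_k=0$. This bundle has degree $0$, and $\Phi$ preserves it apart from simple poles at the $m$ points $qc_1,qc_3,\dots,qc_{2m-1}$.

Let $e_1\ge\dots\ge e_r$ be its splitting type at $s\in\cC^\circ$. If $e_l-e_{l+1}>m$, the first $l$ summands are $\Phi$-stable, as in Bolibruch's argument for differential equations \cite{AB}. So irreducibility gives
\begin{equation}\label{beta}
h^0(\cE_n[\mu](-1))=h^1(\cE_n[\mu](-1))\le\beta:=r(r-1)m\qquad(s\in\cC^\circ).
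\end{equation}
By Proposition \ref{prop:triv}, we can fix one $\mu$ with $|\mu_k|\le\beta$ such that $\cE=\cE_n[\mu]$ is trivial over $K$ for infinitely many $n$. We consider only these $n$. A basis of sections gives the rows of a matrix $R$, with $\det R$ proportional to $\prod_{k<n}(1-z_k/z)$. Then $A_n=RAR(qz)^{-1}$ is a contiguous transform, in which $\theta_j,c,d_k$ become $q^n\theta_j,q^nc,q^{-\mu_k}d_k$.

The cohomology of $\cE(-1)$ is the kernel and cokernel of the following square linear system. The unknown $\rho$ is a combination of the $n$ polar parts $[z^{-l}\Psi_{0,j}]_-$ $(1\le l\le n)$ and the $r\beta$ monomial rows of degree less than $\beta$. The equations are (\ref{interp}) and, for each $k$, the vanishing of the coefficients of $z^l$ $(\mu_k\le l<\beta)$ in the $k$-th entry of $\rho\Psi_\infty^{-1}$. Let $\Delta_n(s)\not\equiv0$ be the determinant. It is a $\tau$-function of the kind considered in \cite{ArB}.

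\begin{prop}\label{prop:ord}
For $s\in\cC^\circ$ we have $\ord_s\Delta_n\le\beta(r-1)\deg_sA_n$.
\end{prop}
\begin{proof}
Choose $R$ so that $A_n$ has pole order $h=\deg_sA_n$. Let $\pi$ be a local parameter at $s$, and $\cO'$ the valuation ring of $\ord_s$ in $K(z)$. There is a basis $v_1,\dots,v_r$ of $\cO'^r$ such that the rows of $R$ span $\bigoplus\pi^{g_k}\cO'v_k$, with $g_1\le\dots\le g_r$. The coefficient of $v_{k'}$ in $\Phi v_k$ then has order at least $g_{k'}-g_k-h$. If $g_{l+1}-g_l>h$, the vectors $v_1,\dots,v_l$ span a stable subspace modulo $\pi$, contrary to irreducibility. Hence $g_r-g_1\le(r-1)h$.

The matrices $\pi^{g_r}R^{-1}$ and $\pi^{-g_1}R$ define maps $\cE\to\cO^r\to\cE$ on $\mathbb P^1$ over the local ring of $s$, since they are regular in codimension one. As $H^1(\cO(-1))=0$, their composite $\pi^{g_r-g_1}$ kills $H^1(\cE(-1))$. This module has length $\ord_s\Delta_n$, and by (\ref{beta}) it has at most $\beta$ generators.
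\end{proof}

\begin{prop}\label{prop:zeros}
If $\deg A_n=O(n)$, then $\epsilon_j$ vanishes identically or has finitely many zeros on $\cC^\circ$.
\end{prop}
\begin{proof}
Suppose that $\epsilon_j\not\equiv0$. We show that any small disc around a zero of $\epsilon_j$ contains at least $n-O(1)$ zeros of $\Delta_n$. This suffices, because $\Delta_n$ has $O(n)$ zeros on $\cC^\circ$ by Proposition \ref{prop:ord}. Let $s$ range over a compact annulus around such a zero, on which $\epsilon_j\ne0$.

Fix $R_0<\min|c_i|$ and $k_0$ with $|z_{k_0}|<R_0$. Put $n_1=n-k_0$ and $t=q^{n_1}$. Let $\gamma_{j',l}$ be the coefficient of $z^l$ in the $j'$-th entry of $\rho\Psi_0^{-1}$. The last $n_1$ equations (\ref{interp}) are equivalent to
\begin{equation}\label{moments}
\sum_{j',l}\gamma_{j',l}\,\epsilon_{j'}\theta_{j'}^{-k_0}z_{k_0}^l\,L\big(q^{l+k_0}\theta_j/\theta_{j'}\big)=0
\end{equation}
for all polynomials $L$ of degree less than $n_1$. We take the Lagrange polynomials for the nodes $q^{-p}$ $(1\le p\le n_1)$:
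\begin{equation}\label{Lag}
L_p(y)=\prod_{\substack{1\le k\le n_1\\k\ne p}}\frac{1-q^ky}{1-q^{k-p}}
=\frac{(qy)_\infty(t)_\infty}{(1-q^py)(qty)_\infty(q)_\infty}\prod_{k=1}^{p-1}\frac{q^k-t}{q^k-1}.
\end{equation}
This changes $\Delta_n$ by a factor independent of $s$. We then divide the $p$-th equation by $\epsilon_j\theta_j^{-k_0}z_{k_0}^{-k_0-p}$.

Give the index $p'\ge1$ to the column of $[z^{-k_0-p'}\Psi_{0,j}]_-$, and the index $0$ to each of the remaining $k_0+r\beta$ rows and columns. The terms of (\ref{moments}) with $l<-k_0$ contribute exactly $\delta_{p,p'}$. Write the whole matrix as $1+T$. In the terms with $l\ge-k_0$, the argument of $L_p$ is bounded, and $n$ occurs only through $t$. So the last expression in (\ref{Lag}) defines the entries $T_{p,p'}(t,s)$ for all indices and all small $t$.

For $|t|\le\delta$ with $\delta$ small, and for bounded $y$, we have $|L_p(y)|\le C_\delta(2\delta)^p$. Cauchy's estimate gives $|\gamma_{j',l}|\le CR_0^{-p'-l}$ in column $p'$, so the sums over $l$ converge. The rows of index $0$ do not depend on $n$ and grow at most exponentially in $p'$. Hence
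\[
|T_{p,p'}|\le C'_\delta(2\delta)^pC_1^{\,p+p'},
\]
with $C_1$ independent of $\delta$. Take $\delta\le1/(8C_1^2)$ and conjugate by $\diag((2C_1)^p)$. The entries become $O(2^{-p-p'})$, so the infinite determinant $\mathcal D(t,s)=\det(1+T)$ converges and is holomorphic. At $t=q^{n_1}$, the rows $p>n_1$ of $T$ vanish by (\ref{Lag}). Therefore, for large $n$,
\begin{equation}
\Delta_n(s)={\rm const}_n\cdot\epsilon_j(s)^{n_1}\,\mathcal D(q^{n_1},s).
\end{equation}
In particular $\mathcal D\not\equiv0$, say $\mathcal D=t^g(\mathcal D_g(s)+O(t))$ with $\mathcal D_g\not\equiv0$. On a circle free of zeros of $\mathcal D_g$, the winding number of $\mathcal D(q^{n_1},\cdot)$ is constant for large $n$. The argument principle gives the claim.
\end{proof}

The substitution $A(z)\mapsto{}^tA(1/z)$ exchanges $\theta_j$ with $d_j$, inverts the $c_i$, and turns $\Psi_0$ into ${}^t\Psi_\infty(q/z)^{-1}$ and $\epsilon$ into ${}^t\epsilon'$. It preserves irreducibility, contiguity and degrees. So Proposition \ref{prop:zeros} has a counterpart for $\epsilon'$.

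\subsection{Growth of the local solutions}
\begin{prop}\label{prop:const}
Suppose that, for every $c_{2i}$, each entry of $\epsilon$ and $\epsilon'$ vanishes identically or has finitely many zeros on $\cC^\circ$. Then the matrices $A(z;s)$, $s\in\cC^\circ$, lie in finitely many conjugacy classes.
\end{prop}
\begin{proof}
In Steps 1--3, $s$ is a local coordinate at a point of $\cC\setminus\cC^\circ$ and $L=\log(1/|s|)$ is large. The letter $C$ stands for various positive constants.

\emph{Step 1: $P$ is meromorphic in $s$.} Substituting $z=s^b\zeta$ with $b$ large makes $\Psi_0(0)A\Psi_0(0)^{-1}$ holomorphic at $(\zeta,s)=(0,0)$. So its normalized local solution is holomorphic there as well, and
\begin{equation}\label{small}
\|\Psi_0(z)\|\le e^{CL}\qquad(|z|\le e^{-CL}).
\end{equation}
Applying (\ref{local}) $O(L)$ times gives $\|\epsilon\|\le e^{CL^2}$. By hypothesis, a nonzero entry of $\epsilon$ equals $s^ke^{g(s)}$, with $g$ holomorphic on a punctured disc. Since ${\rm Re}\,g\le CL^2$, the Fourier coefficients of ${\rm Re}\,g$ on small circles show that $g$ contains no negative powers. Thus $\epsilon$ is meromorphic at $s=0$, and so is $\epsilon'$ by symmetry. By (\ref{res}), $P$ is a finite sum of functions of $z$ with coefficients meromorphic in $s$.

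\emph{Step 2: $\|\Psi_0(z)^{\pm1}\|\le\exp(CL^{3/2})$ for $|z|\le R_0$.} Choose $R_1>\max|c_i|$ so that the circles $\Gamma_k:|z|=R_1|q|^{-k}$ avoid the spirals of the $c_i$. Both $\det\Psi_0$ and $\det P$ are products of an element of $K$ and a function of $z$. Hence $\|P^{\pm1}\|\le e^{C(L+k)}$ on $\Gamma_k$ for $k\ge0$.

With $\Pi(z)=\prod_i(z/c_{2i})_\infty$, the matrix $\Pi\Psi_0$ is entire. So $g_k=\log\max_{\Gamma_k}\|\Pi\Psi_0\|$ is convex in $k\in\Z$. For $k\ge0$ we have $|\log|\Pi||\le C(1+k^2)$ on $\Gamma_k$, and $\max_{\Gamma_k}\|\Psi_\infty\|\le\max_{\Gamma_0}\|\Psi_\infty\|$. Using $\Psi_0=P\Psi_\infty$ on $\Gamma_k$ and on $\Gamma_0$, we get
\[
g_k\le g_0+C(L+k^2)\qquad(k\ge0).
\]
By (\ref{small}), $g_{-l}\le CL$ for some $0<l\le CL$. Convexity, with $k=\lceil\sqrt L\rceil$, gives
\[
\frac{g_0-g_{-l}}l\le\frac{g_k-g_0}k\le C\sqrt L.
\]
So $g_0\le CL^{3/2}$. The maximum principle and the form of $\det\Psi_0$ give the claim.

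\emph{Step 3: a stable lattice.} We show that a nonzero slope would force growth of order $L^2$, in the spirit of Ramis' results on entire solutions \cite{Ram}. Let $v=(1,0,\dots,0)$. By irreducibility, the matrix $Q$ with rows $v,\Phi v,\dots,\Phi^{r-1}v$ is invertible over $K(z)$. Then $A^Q=QAQ(qz)^{-1}$ is a companion matrix, with last row $(\alpha_r,\dots,\alpha_1)$, say. We claim that $\ord\alpha_i\ge0$ for all $i$.

Suppose that $\lambda=\max_i(-\ord\alpha_i)/i>0$. After a ramified change of $s$, it is an integer. With $S=\diag(1,s^\lambda,\dots,s^{(r-1)\lambda})$, the companion matrix $\widehat A=s^\lambda SA^QS^{-1}$ has coefficients $s^{i\lambda}\alpha_i$. Their values $\bar\alpha_i(z)$ at $s=0$ are finite and not all zero. Let $d$ be the largest index with $\bar\alpha_d\ne0$. Then $\widehat A|_{s=0}$ is block triangular, with a diagonal block of size $d$ and determinant $\pm\bar\alpha_d$. By (\ref{local}),
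\begin{equation}\label{transfer}
\widehat A(z)\cdots\widehat A(q^{k-1}z)=s^{k\lambda}SQ(z)\Psi_0(z)^{-1}\Theta^k\Psi_0(q^kz)Q(q^kz)^{-1}S^{-1}.
\end{equation}

Each entry of $Q^{\pm1}$ and $\widehat A$ has the form $s^ap(z,s)/(p_0(z)+sp_1(z,s))$. Here $p,p_0,p_1$ are polynomial in $z$ and holomorphic at $s=0$, $p_0\ne0$, and $a\ge0$ in the case of $\widehat A$. Fix $z$ with $0<|z|<R_0$ whose spiral avoids the zeros of all $p_0$ and of $\bar\alpha_d$. Then $|p_0(q^iz)|$ and $|\bar\alpha_d(q^iz)|$ are at least $e^{-C(i+1)}$ for $i\ge0$.

Put $L=bk$, with $b$ large. The left-hand side of (\ref{transfer}) is then holomorphic on $|s|\le e^{-L}$. Its norm at $s=0$ is at least $e^{-Ck^2}$, by the determinant of the diagonal block. On $|s|=e^{-L}$, the factors $Q^{\pm1}$ and $S^{\pm1}$ are bounded by $e^{CL}$. The maximum principle and Step 2 yield
\[
-Ck^2\le-\lambda bk^2+C(bk)^{3/2},
\]
with $C$ independent of $b$ and $k$. This is false for $b>C/\lambda$ and $k\to\infty$, which proves the claim. Hence every $\Phi^kv$ $(k\ge0)$ lies in the lattice spanned by the rows of $Q$, and its pole order at $s=0$ is bounded independently of $k$.

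\emph{Step 4.} The vectors $\Phi^kv$ are regular on $\cC^\circ$, and their denominators in $z$ do not depend on $s$. By Step 3, their entries lie in $\C(z)\otimes H^0(\cC,\cO(\mathfrak d))$ for one divisor $\mathfrak d$. So they span a $\Phi$-stable space $W$ of finite dimension over $\C(z)$. Evaluation at $s\in\cC^\circ$ maps $W$ onto the irreducible module of $A(z;s)$. By the Jordan--H\"older theorem, only finitely many modules occur. Proposition \ref{prop:uniq} completes the proof.
\end{proof}

\subsection{A characterization}
\begin{thm}\label{thm:main}
A family is of hypergeometric type if and only if the composition factors of its members fall into finitely many isomorphism classes.
\end{thm}
\begin{proof}
Take a composition series over the algebraic closure of $K$. It is defined over a finite extension $K'$. By Proposition \ref{prop:triv}, $A$ has a block triangular contiguous transform $A^\triangle$ over $K'$. By Proposition \ref{prop:res}, its diagonal blocks are irreducible for almost all $s$. Note also that the span of the rows of the matrix $R$ of any contiguous transformation of $A$ is unique by Proposition \ref{prop:uniq}. So this span is Galois invariant, hence defined over $K$.

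Suppose that $A$ is of hypergeometric type. By the last remark, so is $A^\triangle$ over $K'$. A diagonal block of size one is determined by its parameters. Let $A'$ be a larger block. Apply the construction of $\cE_n[\mu]$ to $A^\triangle$, with $\theta_j$, $c_{2i}$ and the support of $\mu$ belonging to $A'$. It induces the same construction on the graded piece of $A'$ and leaves the other pieces unchanged. So $A'_n$ is a diagonal block of a block triangular contiguous transform of $A^\triangle$ with shift $O(n)$.

A flag over $K'$ can be made standard by a matrix which is regular and invertible at a given point. Hence the degree of a diagonal block is at most that of the whole matrix, and $\deg A'_n=O(n)$. The same holds after the substitution $A\mapsto{}^tA(1/z)$. By Propositions \ref{prop:zeros} and \ref{prop:const}, $A'$ meets finitely many conjugacy classes.

Conversely, suppose that finitely many composition factors occur. By Proposition \ref{prop:uniq}, each diagonal block is conjugate to one fixed matrix for infinitely many $s$, and therefore over $K'$. So we may assume that the diagonal blocks of $A^\triangle$ do not depend on $s$. Solving (\ref{local}) block by block, we obtain local solutions of $A^\triangle$ which, with their inverses, are polynomials of degree less than $r$ in the finitely many coefficients of the other blocks. By (\ref{gauge}), the matrices $\Psi_0^{-1}$ and $\Psi_\infty^{-1}$ of $A$ are then finite sums $\sum_\alpha g_\alpha(s)Y_\alpha(z)$ with $g_\alpha\in K'$.

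Let $\widetilde A=RAR(qz)^{-1}$ have shift $\mu\neq0$ and singular points $\tilde c_i$. By (\ref{gauge}), $R$ has poles of order $O(|\mu|)$ at $0$ and $\infty$, and of order at most two at $O(|\mu|)$ further points independent of $s$. So a row of $R$ has $O(|\mu|)$ unknown coefficients. Again by (\ref{gauge}), a rational row $\rho$ is a constant combination of the rows of $R$ if and only if
\begin{itemize}
\item $\rho(Z_0\Psi_0)^{-1}$ is holomorphic on $\C$ outside the points $\tilde c_iq^{-k}$ $(k\ge0)$, and
\item $\rho(Z_\infty\Psi_\infty)^{-1}$ is holomorphic on $\mathbb P^1\setminus\{0\}$ outside the points $\tilde c_iq^k$ $(k\ge1)$.
\end{itemize}
These are linear equations with coefficients in the $\C$-span of the $g_\alpha$. By Cramer's rule, the reduced echelon basis of their solutions, which is defined over $K$, has a polar divisor of degree $O(|\mu|)$ on $\cC$. Take this basis as $R$. Since $\det R$ is an element of $K$ times a function of $z$, the same bound holds for $R^{-1}$. Hence $\deg\widetilde A=O(|\mu|)$.
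\end{proof}

We call a family \emph{nonconstant} if it meets infinitely many conjugacy classes.

\begin{cor}\label{cor:main}
(i) A nonconstant family of hypergeometric type consists of reducible equations. In particular, $\mathcal P_{r,(m,m)}$ has no such family unless its parameters satisfy a relation (\ref{reson}).

(ii) Every irreducible curve in the projective space of forms which contains an admissible form gives, by (\ref{sol}), a nonconstant family of hypergeometric type.

(iii) Under the assumptions of Proposition \ref{prop:all}, every member of a nonconstant family of hypergeometric type comes from a module $V_\cS$.
\end{cor}
\begin{proof}
If one member is irreducible, then almost all are, by Proposition \ref{prop:res}. Theorem \ref{thm:main} and Proposition \ref{prop:uniq} then leave finitely many conjugacy classes. This proves (i), and (iii) follows from Proposition \ref{prop:all}. The composition factors of $V_\cS$ do not depend on $\cS$, so (ii) follows from Theorem \ref{thm:main} and Proposition \ref{prop:inj}.
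\end{proof}

\begin{rem}
Definition \ref{def:type} involves shifts of the exponents as well as of the $c_i$, and our proof uses both. We do not prove that a bound along the time evolution alone implies reducibility. For nonconstant irreducible families we obtain superlinear growth, but not its exact order.
\end{rem}

\section*{Appendix}
We recall Park's results in the present notation. The system $\mathcal P_{1,m}$ of \cite{P1} is Definition \ref{def:P} with $r=2$, and is a form of Sakai's $q$-Garnier system \cite{Sa05}. For general $r$, the factors $X_i^{\pm1}$ are taken in another order in \cite{P2}, and the different orders are birationally equivalent \cite[Proposition 2.1]{P2}.

Park starts from the Pfaffian system satisfied by $\cF_{N,M+1}$, specializes $a_{M+1}=1$, and uses $x_{M+1}$ as the variable $z$. One component of the solution then no longer depends on $z$, and the Pfaffian system reduces to size $N+1$. This gives a solution of $\mathcal P_{r,(m,m)}$ by ratios of contiguous series $\cF_{N,M}$ \cite[Theorems 5.1 and 5.2]{P2}. Its Lax matrix is block triangular, with blocks of sizes $1$ and $N$. So the vector $\eta$ in Proposition \ref{prop:res} is constant, which is the case $n=0$. In Theorem \ref{thm:det}, this vector has an arbitrary degree $n\ge1$.

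\end{document}
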